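\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmMagnus}{Theorem~\ref{thm:Magnus}}
\newtheorem*{thmOrder}{Theorem~\ref{thm:order}}
\newtheorem*{thmFamily}{Theorem~\ref{thm:family}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[Normal closures of slopes and cyclic covers]{Normal closures of slopes in a knot group and cyclic covers of the exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nontrivial knot in $S^3$, and let $\nc{r}$ be the subgroup of the knot group killed by $r$--Dehn filling. Ito, Motegi and Teragaito proved that $\nc{r}=\nc{r'}$ only if $r=r'$. We give a short proof which treats hyperbolic, satellite and torus knots together and uses no classification of finite surgeries. A rank count in a cyclic cover of the exterior reduces the theorem to the trefoil, where one matrix representation finishes the argument. We also give a short proof of their theorem on intersections of finitely many of the subgroups $\nc{r}$.
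\end{abstract}

\maketitle

\section{Introduction}

Each Dehn filling of a knot exterior kills a normal subgroup of the knot group, and one may ask whether this subgroup remembers the filling. Let $K$ be a nontrivial knot in $S^3$ with exterior $E(K)$, group $G=\pi_1(E(K))$ and preferred meridian-longitude pair $(\mu,\lambda)$. A slope $r=m/n\in\mathbb{Q}\cup\{\infty\}$, always written in lowest terms with $m\ge 0$ and $\infty=1/0$, is represented by the \textit{slope element} $\mu^m\lambda^n$. Write $\nc{r}$ for the normal closure of this element in $G$, and $K(r)$ for the result of $r$--Dehn filling. Then
\[
\pi_1(K(r))=G/\nc{r},\qquad H_1(K(r))\cong\Z/m\Z .
\]
We call $r$ a \textit{finite surgery slope} if $\pi_1(K(r))$ is finite. This includes $r=\infty$.

In a free group, the normal closure of an element determines that element up to conjugation and inversion, by a theorem of Magnus \cite{Mag}. Ito, Motegi and Teragaito introduced the following analogue for slope elements.

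\begin{definition}[\cite{IMT}]
The group $G$ has the \textit{peripheral Magnus property} if the map $r\mapsto\nc{r}$ is injective on $\mathbb{Q}\cup\{\infty\}$.
\end{definition}

Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.2]{IMT}}]\label{thm:Magnus}
Let $K$ be a nontrivial knot, and let $r,r'\in\mathbb{Q}\cup\{\infty\}$. Then $\nc{r}=\nc{r'}$ if and only if $r=r'$.
\end{theorem}

The only earlier proof we know is that of \cite{IMT}; the recent survey \cite{IMTs} quotes the result from there. That proof handles $r'=\infty$ by Property~P \cite{KM}, reduces to finite surgery slopes, and then divides by the geometric type of $K$. Hyperbolic knots require the distance bound of Ni and Zhang \cite{NZ}, together with results on L-space surgeries. Satellite knots require a theorem of Boyer and Zhang \cite{BZ} and a table of Bleiler and Hodgson \cite{BH}. Torus knots are examined according to the spherical base orbifold, and one family of fillings of the trefoil needs a further computation with surgery diagrams.

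We keep the reduction to finite surgery slopes and replace the division into types by one argument, which proves the following.

\begin{theorem}\label{thm:order}
If a nontrivial knot $K$ has distinct finite surgery slopes $m/n$ and $m/n'$ with the same numerator, then $K$ is a trefoil.
\end{theorem}

The idea is to pass to the $m$--fold cyclic cover of $E(K)$. There the two slopes become $1/n$ and $1/n'$, and the fillings still have finite fundamental group. Such small slopes can be L-space slopes only in genus at most one.

For non-torus knots and slopes other than $\infty$, the statement of Theorem~\ref{thm:order} is implicit in the proof of \cite[Proposition~2.4]{IMT}; our contribution is the argument. Its two ingredients have precedents. Curtis \cite{Cur} lifted finite surgeries to cyclic covers, in order to transfer distance bounds from the base to the cover. The genus bound we use is a case of the inequality ``slope $\ge 2g-1$'' for positive L-space surgeries. This is due to Ozsv\'ath and Szab\'o in $S^3$ \cite{OSrat} and is also familiar for null-homologous knots in L-spaces; see for example \cite{WY}. We prove the case we need.

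\begin{remark}
Theorem~\ref{thm:Magnus} contains Property~P, so some deep input is to be expected. Like \cite{IMT}, we use Perelman's work and the fact that knots with L-space surgeries are fibered. We also use the interval theorem of Rasmussen and Rasmussen and standard properties of Heegaard Floer homology, all stated in Section~\ref{sec:cover}. We do not use Property~P, the results of \cite{BH,BZ,NZ}, or any result of \cite{IMT}.
\end{remark}

The other principal result of \cite{IMT} concerns elements killed by several fillings at once. It too has a short proof.

\begin{theorem}[{\cite[Theorem~1.4]{IMT}}]\label{thm:family}
Let $r_1,\dots,r_k$ $(k\ge1)$ be slopes of a nontrivial knot $K$, none of which is $pq$ if $K$ is the torus knot $T_{p,q}$. Then $\nc{r_1}\cap\dots\cap\nc{r_k}$ is infinite. It is finitely generated exactly when every $r_i$ is a finite surgery slope.
\end{theorem}

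In \cite{IMT} the nontriviality is proved by studying centralizers in the torus decomposition of $E(K)$. We show instead that two nontrivial normal subgroups of $G$ lying in $[G,G]$ always meet nontrivially.

\section{Two slopes with the same normal closure}

The following reduction condenses an argument from \cite[Section~2]{IMT}.

\begin{lemma}\label{lem:finite}
Suppose that $\nc{r}=\nc{r'}$ for distinct slopes $r$ and $r'$. Then $r$ and $r'$ are finite surgery slopes with the same numerator $m\ge1$.
\end{lemma}

\begin{proof}
Put $\pi=G/\nc{r}=G/\nc{r'}$. Abelianizing $\pi$ shows that the numerators agree, say $r=m/n$ and $r'=m/n'$ with $n\ne n'$. Only one slope has numerator $0$, so $m\ge1$. In $\pi$ we have $\mu^m\lambda^n=\mu^m\lambda^{n'}=1$. Hence $\lambda^{n-n'}=1$, and then $\mu^{m(n-n')}=1$. Thus $\pi$ is normally generated by an element $\mu$ of finite order. If $\mu=1$ in $\pi$, then $\pi$ is trivial and we are done.

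Otherwise, use the prime decomposition of $K(r)$ to write $\pi=A_1*\dots*A_l$. Each $A_i$ is finite or torsion-free, since a closed orientable prime $3$--manifold with infinite fundamental group is aspherical or is $S^1\times S^2$ \cite{AFW}. An element of finite order in a free product is conjugate into a factor \cite[Corollary~4.1.4]{MKS}. So we may assume that $\mu$ is conjugate into $A_1$, which is then finite. The projection $\pi\to A_2*\dots*A_l$ kills $\mu$, and therefore kills all of $\pi$. Hence $\pi=A_1$.
\end{proof}

\section{Finite surgery slopes and cyclic covers}\label{sec:cover}

An \textit{L-space} is a rational homology sphere $Y$ such that $\HF(Y;\Z)$ is free of rank $|H_1(Y)|$. From now on Floer homology has coefficients in $\Z/2\Z$, so an L-space satisfies $\dim\HF(Y)=|H_1(Y)|$. Let $M$ be a compact connected oriented $3$--manifold with torus boundary, and let $M(\alpha)$ be its filling along a slope $\alpha$. We call $\alpha$ an \textit{L-space slope} if $M(\alpha)$ is an L-space. We use the following published facts.

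\begin{itemize}
\item[(H1)] A closed oriented $3$--manifold with finite fundamental group is an L-space. Indeed, it is spherical by Perelman's theorem \cite{MT}, and \cite[Proposition~2.3]{OSlens} applies.

\item[(H2)] If $\alpha$ and $\alpha'$ are distinct L-space slopes of $M$, then so is every slope on the arc from $\alpha$ to $\alpha'$ which avoids the homological longitude \cite[Proposition~1.3 and Theorem~1.6]{RR}.

\item[(H3)] If $K(r)$ is an L-space for some $r\neq\infty$, then $K$ is fibered \cite{Ghi}, \cite[Corollary~1.3]{Ni}, and the nonzero coefficients of its Alexander polynomial are $\pm1$ \cite[Corollary~1.3]{OSlens}. The last reference assumes an integral L-space slope; (H2), applied to $r$ and $\infty$, provides one.

\item[(H4)] If slopes $\alpha,\beta,\delta$ are pairwise at distance one, then the surgery exact triangle \cite[Section~9]{OSprop} gives
\[
\dim\HF(M(\delta))\le\dim\HF(M(\alpha))+\dim\HF(M(\beta)).
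\]

\item[(H5)] Let $W$ be a closed oriented $3$--manifold with $b_1(W)=1$. Then $\dim\HF(W,\s)\ge2$ for every torsion $\mathrm{Spin}^c$ structure $\s$. If $W$ fibers over $S^1$ with fiber of genus $g\ge2$, then also $\HF(W,\s)\ne0$ for some non-torsion $\s$.
\end{itemize}

Here are the sources of (H5). For torsion $\s$, the group $HF^+(W,\s)$ is nonzero because it agrees with $HF^\infty(W,\s)$ in high degrees \cite[Theorem~10.1]{OSprop}. For the canonical $\mathrm{Spin}^c$ structure of a fibration, whose first Chern class takes the value $2-2g\ne0$ on the fiber, $HF^+$ has rank one \cite[Theorem~5.2]{OSsymp}. Finally, $\HF(W,\s)$ is nonzero whenever $HF^+(W,\s)$ is, and it has Euler characteristic zero \cite[Propositions~2.1 and~5.1]{OSprop}.

\begin{proposition}\label{prop:genus}
Suppose that $M$ fibers over $S^1$, and that the fiber has genus $g$ and a single boundary curve $\lambda$. If two distinct slopes at distance one from $\lambda$ are L-space slopes, then $g\le1$.
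\end{proposition}

\begin{proof}
Write the two slopes as $\alpha$ and $\alpha+k\lambda$ with $k\ge1$. By (H2), $\alpha+\lambda$ is an L-space slope as well.

The fibration induces a map $H_1(M)\to\Z$ sending $\alpha$ to a generator. If $T$ is its kernel, then $H_1(M)=\Z\alpha\oplus T$. Since $\lambda$ is null-homologous in $M$, both $M(\alpha)$ and $M(\alpha+\lambda)$ have first homology $T$. In particular $T$ is finite, and $W=M(\lambda)$ has first homology $\Z\oplus T$. Applying (H4) to $\alpha$, $\alpha+\lambda$ and $\lambda$, we obtain
\[
\dim\HF(W)\le 2|T|.
\]
On the other hand, $W$ has exactly $|T|$ torsion $\mathrm{Spin}^c$ structures, and it fibers over $S^1$ with closed fiber of genus $g$. If $g\ge2$, then (H5) gives $\dim\HF(W)\ge 2|T|+1$, a contradiction.
\end{proof}

\begin{thmOrder}
If a nontrivial knot $K$ has distinct finite surgery slopes $m/n$ and $m/n'$ with the same numerator, then $K$ is a trefoil.
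\end{thmOrder}

\begin{proof}
One of the two slopes is not $\infty$, so $K$ is fibered by (H1) and (H3). Let $M\to E(K)$ be the cover corresponding to the kernel of $G\to\Z\to\Z/m\Z$. Then $M$ fibers over $S^1$ with the same fiber as $E(K)$. Its boundary is a single torus, whose fundamental group has basis $\mu^m,\lambda$. On this torus,
\[
\alpha=\mu^m\lambda^n\quad\text{and}\quad\alpha'=\mu^m\lambda^{n'}
\]
are distinct slopes at distance one from $\lambda$.

The map $G\to\Z/m\Z$ kills $\mu^m\lambda^n$, so it defines an unbranched $m$--fold cover of $K(m/n)$. This cover is $M$ with one solid torus attached, and the meridian of that solid torus is $\alpha$. Thus $M(\alpha)$ covers $K(m/n)$, and likewise $M(\alpha')$ covers $K(m/n')$. Both therefore have finite fundamental group, and they are L-spaces by (H1).

By Proposition~\ref{prop:genus}, $K$ has genus one. A fibered knot of genus one is a trefoil or the figure-eight knot \cite[Chapter~5]{BuZ}. The latter has Alexander polynomial $-t+3-t^{-1}$, which (H3) rules out.
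\end{proof}

\section{The peripheral Magnus property}

\begin{thmMagnus}
Let $K$ be a nontrivial knot, and let $r,r'\in\mathbb{Q}\cup\{\infty\}$. Then $\nc{r}=\nc{r'}$ if and only if $r=r'$.
\end{thmMagnus}

\begin{proof}
Suppose that $\nc{r}=\nc{r'}$ and $r\ne r'$. By Lemma~\ref{lem:finite}, $r$ and $r'$ are finite surgery slopes with the same numerator. By Theorem~\ref{thm:order}, $K$ is a trefoil. This contradicts Proposition~\ref{prop:trefoil} below. The converse is trivial.
\end{proof}

\begin{proposition}\label{prop:trefoil}
If $m/n$ and $m/n'$ are distinct finite surgery slopes of a trefoil, then $\nc{m/n}\ne\nc{m/n'}$.
\end{proposition}

\begin{proof}
We use the standard presentation $G=\langle x,y\mid xyx=yxy\rangle$. The element $z=(xyx)^2=(xy)^3$ is central, $\mu=x$, and $\lambda^{\pm1}=zx^{-6}$. Inverting $\lambda$ only changes the signs of $n$ and $n'$, so assume $\lambda=zx^{-6}$. The two slope elements are then
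\[
\gamma=x^uz^n,\quad \gamma'=x^{u'}z^{n'},\qquad\text{where } u=m-6n,\quad u'=m-6n'.
\]
Put $a=xyx$ and $b=xy$, so that $G=\langle a,b\mid a^2=b^3\rangle$ and $x=b^{-1}a$. Killing $z$ in the finite group $G/\nc{m/n}$ leaves the triangle group
\[
\langle a,b\mid a^2=b^3=(b^{-1}a)^u=1\rangle ,
\]
which is finite only if $1\le|u|\le5$. The same bound holds for $u'$. Since $u-u'=6(n'-n)\neq0$, we get $|n-n'|=1$. Moreover one of $|u|,|u'|$ is at least $3$, and by symmetry we may assume that $|u|\in\{3,4,5\}$.

Let $t=e^{\pi i n/u}$. As $\gcd(n,u)=\gcd(n,m)=1$, the root of unity $t^2$ has order exactly $|u|$. Set
\[
\rho(x)=\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}t^{-1}&0\\-1&t\end{pmatrix}.
\]
Both $\rho(x)\rho(y)\rho(x)$ and $\rho(y)\rho(x)\rho(y)$ equal $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $\rho$ is a representation of $G$ (a normalization of the Burau representation), and $\rho(z)=-I$. Since $t\ne t^{-1}$, the matrix $\rho(x)$ is diagonalizable, and $\rho(x)^u=(-1)^nI$. Hence $\rho(\gamma)=I$, and $\rho$ kills $\nc{m/n}$.

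If $\rho$ also killed $\gamma'=\gamma\lambda^{\pm1}$, then $\rho(\lambda)=-\rho(x)^{-6}$ would be the identity. This would give $(t^2)^3=-1$, so that $t^2$ would have order $2$ or $6$. But its order is $3$, $4$ or $5$. Therefore $\gamma'\notin\nc{m/n}$.
\end{proof}

\section{Intersections of finitely many normal closures}

This section is independent of the previous ones. Write $G'=[G,G]$. If $K$ is fibered, then $G'$ is the fundamental group of the fiber, a free group of rank at least two. We use three classical facts.

\begin{itemize}
\item[(G1)] The center of $G$ is trivial unless $K=T_{p,q}$, in which case it is generated by the regular fiber $\mu^{pq}\lambda$ \cite[Chapter~6]{BuZ}.

\item[(G2)] Let $H$ be a nontrivial finitely generated normal subgroup of infinite index in $G$. By the theorem of Hempel and Jaco \cite{HJ}, in the form given in \cite[(L.9)]{AFW}, one of the following holds: (a)~$E(K)$ is Seifert fibered and $H$ lies in the subgroup generated by a regular fiber; (b)~$E(K)$ fibers over $S^1$ and $H$ has finite index in the group of the fiber; (c)~$E(K)$ is a union of two twisted $I$--bundles, and $G$ maps onto $\Z/2\Z*\Z/2\Z$.

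\item[(G3)] Finitely generated subgroups of $G$ are finitely presented \cite{Sco}. This fails for the product $F_2\times F_2$ of two free groups of rank two \cite{BR}, so $G$ does not contain $F_2\times F_2$.
\end{itemize}

Alternative (G2)(c) never occurs, since $G/G'$ is cyclic; this observation is also made in \cite[Section~4]{IMT}. In alternative (a), $K$ is a torus knot and $H\cap G'=\{1\}$, because $\mu^{pq}\lambda$ has infinite order in $G/G'$. We record the conclusion.

\begin{lemma}\label{lem:fg}
If $H$ is a finitely generated normal subgroup of infinite index in $G$ and $H\cap G'\ne\{1\}$, then $K$ is fibered and $H$ is a subgroup of finite index in $G'$. \qed
\end{lemma}

\begin{lemma}\label{lem:meet}
If $A$ and $B$ are nontrivial normal subgroups of $G$ contained in $G'$, then $A\cap B\ne\{1\}$.
\end{lemma}

\begin{proof}
Suppose that $A\cap B=\{1\}$. Then $A$ and $B$ commute, so $G$ contains $A\times B$. Since $E(K)$ is aspherical and has nonempty boundary, $G$ is torsion-free of cohomological dimension at most two. In particular $G$ contains $A\times\Z$. For any $A$--module $V$, with $\Z$ acting trivially, $H^2(A;V)$ is a summand of $H^3(A\times\Z;V)=0$. So $A$ has cohomological dimension one, and it is free by the Stallings--Swan theorem \cite{Sta,Swa}. The same holds for $B$.

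By (G3), one of $A$ and $B$ is infinite cyclic. Lemma~\ref{lem:fg} then says that this cyclic group has finite index in a free group of rank at least two, which is impossible.
\end{proof}

\begin{thmFamily}
Let $r_1,\dots,r_k$ $(k\ge1)$ be slopes of a nontrivial knot $K$, none of which is $pq$ if $K$ is the torus knot $T_{p,q}$. Then $\nc{r_1}\cap\dots\cap\nc{r_k}$ is infinite. It is finitely generated exactly when every $r_i$ is a finite surgery slope.
\end{thmFamily}

\begin{proof}
Let $H$ be the intersection, and let $\gamma_i$ be a slope element for $r_i$. By (G1), $\gamma_i$ is not central. So some commutator $[\gamma_i,g]$ is a nontrivial element of $\nc{r_i}\cap G'$. Applying Lemma~\ref{lem:meet} repeatedly to the subgroups $\nc{r_i}\cap G'$, we find that $H\cap G'\ne\{1\}$. As $G$ is torsion-free, $H$ is infinite.

The subgroup $H$ has finite index in $G$ exactly when every $r_i$ is a finite surgery slope, and in that case it is finitely generated. It remains to exclude the possibility that $H$ is finitely generated and of infinite index. If it were, then by Lemma~\ref{lem:fg} the knot $K$ would be fibered and $G'/H$ would be finite. The commutator subgroup of $\pi_1(K(r_i))$ is a quotient of $G'/H$, so it too would be finite. This forces $r_i\ne0$, since the commutator subgroup of $\pi_1(K(0))$ is the group of a closed surface of positive genus. Hence $H_1(K(r_i))$ is finite, and so is $\pi_1(K(r_i))$, for every $i$. But then $H$ has finite index, a contradiction.
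\end{proof}

\end{document}
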